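# Unimodular triangulations of dilated 3-polytopes by cutting and sliding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santos and Ziegler proved that $kP$ has a unimodular triangulation for every lattice 3-polytope $P$ and every $k\ge 6$. We give a short proof by a single construction that works for all $k\ge4$. A supplement handles $k=3$. This settles the two remaining cases, $k=3$ and $k=5$.

## 1. Introduction

A lattice simplex is *empty* if its only lattice points are its vertices. It is *unimodular* if its vertices form an affine basis of the lattice in its affine span. All triangulations below are face-to-face and have lattice vertices.

Knudsen, Mumford and Waterman [4] proved that every lattice polytope $P$ has a dilation $kP$ with a triangulation into unimodular simplices. Liu [5] showed that all sufficiently large $k$ work, with a threshold depending on $P$. For 3-polytopes the following was known.

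- The factor $k=1$ can fail (Reeve [6]), and so can $k=2$ (Ziegler, and Kantor and Sarkaria; see [3] and [7, §3]).
- The factor $k=4$ always works (Kantor and Sarkaria [3]).
- Every $k\ge6$ always works (Santos and Ziegler [7]).

The cases $k=3,5$ are listed as open in [7] and in the survey [1], and to my knowledge have remained so.

**Theorem.** *For every 3-dimensional lattice polytope $P$ and every integer $k\ge3$, the dilation $kP$ has a unimodular triangulation.*

The proof in [7] combines several constructions. Composite $k$, including $k=6$, is treated by two successive dilations, passing through "tetragonal" tetrahedra. That step relies on a lemma of Kantor and Sarkaria on "quasi-maximal paths", quoted there without proof. A second construction treats sums $k_1+k_2$. A third, with a specially designed boundary triangulation, treats $k\ge7$.

**What is new.** Sections 2 and 3 prove the theorem for all $k\ge4$ with one construction. They give a complete proof of the Santos–Ziegler theorem, the Kantor–Sarkaria theorem, and the new case $k=5$. Section 4 is needed only for the new case $k=3$.

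As in [7], we reduce to empty tetrahedra, slice their dilations into layers, and use monotone lattice paths. The pattern in Lemma 1 is the $2\times2$ case of the alternating pattern in [7, §4]. The new point is Lemma 2: if one base of a layer contains two crossing paths, then the triangulations of *all the other facets* of the layer can be prescribed arbitrarily. This removes the compatibility problems that complicate the earlier proof.

We use only two classical results, both also used in [7]. A triangulation is *full* if it uses all lattice points.

- **Polygons.** Any set of non-crossing primitive segments in a lattice polygon extends to a full triangulation. Empty triangles are unimodular (Pick's theorem).
- **White's theorem** [8]. Every empty lattice tetrahedron has two opposite edges lying in consecutive parallel lattice planes.

## 2. Setup

If $F$ is an empty triangle, the *standard* triangulation of $kF$ is the one into $k^2$ translates of $\pm F$. Triangulate $P$ into empty tetrahedra. It suffices to find, for each empty tetrahedron $\Delta$, a unimodular triangulation of $k\Delta$ that is standard on each facet, since these triangulations then fit together.

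If $\Delta$ is unimodular, we may take $\Delta=\{0\le x_1\le x_2\le x_3\le 1\}$. The planes $x_i\in\mathbb Z$ and $x_i-x_j\in\mathbb Z$ cut out the required triangulation of $k\Delta$.

Otherwise, by White's theorem, we may assume that
$$\Delta=\operatorname{conv}\big([0,u]\times\{0\}\ \cup\ [0,v]\times\{1\}\big),$$
where $u,v\in\mathbb Z^2$ are primitive and $q=\det(u,v)\ge2$. In the plane we use the coordinates
$$x(p)=\det(p,v),\qquad y(p)=\det(u,p),$$
so that $u=(q,0)$ and $v=(0,q)$. The words left, right, lower and upper refer to $x$ and $y$, and all rectangles are axis-parallel. Lattice points have integer coordinates, and since $u$ and $v$ are primitive:

> $(\ast)$ Among any $q$ consecutive integer points on a line $x=\text{const}$ or $y=\text{const}$, exactly one is a lattice point.

Let $z$ be the third coordinate, and call the planes $z\in\mathbb Z$ *levels*. The section of $k\Delta$ at level $c$ is
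$$R_c=[0,(k-c)q]\times[0,cq],\qquad c=0,\dots,k.$$
For sets $F,G$ in adjacent levels, write $F*G$ for their convex hull. Then $k\Delta$ is the union of the *layers* $R_c*R_{c+1}$. Every facet of $\Delta$ has an edge in one level and a vertex in an adjacent level. Hence the standard triangulation of the boundary of $k\Delta$ restricts to a full triangulation of each lateral facet of each layer.

We use two kinds of unimodular tetrahedra.

- **(U1)** A cone over an empty triangle, with apex at lattice distance 1 from its plane.
- **(U2)** A join $e*f$ of lattice segments in adjacent levels with $|\det(e,f)|=1$. This holds if $e$ is a translate of $[0,u]$ and $y$ changes by 1 along $f$. It also holds if $e$ is a translate of $[0,v]$ and $x$ changes by 1 along $f$.

## 3. The proof for $k\ge4$

Let $B=[0,a]\times[0,b]$, with integers $a,b\ge2$.

A *$y$-path* in $B$ is a polygonal path whose vertices are interior lattice points of $B$ with $y=1,2,\dots,b-1$, in this order. Its two *ears* are the triangles joining its first vertex to the whole lower side of $B$ and its last vertex to the whole upper side. An *$x$-path* and its left and right ears are defined symmetrically.

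A *cross* consists of an $x$-path $X$ and a $y$-path $Y$ with a common vertex $m$, such that $X$ is weakly left of $Y$ before $m$ and weakly right of $Y$ after $m$.

No edge of $X$ crosses an edge of $Y$, since it stays on one side of $Y$. Both paths lie in $[1,a-1]\times[1,b-1]$, and the four ears lie in the four trapezoids that frame this inner rectangle. So if the corners of $B$ are lattice points, $B$ has a full triangulation containing the paths and the sides of their ears. We call such a triangulation *adapted* to the cross, and use the same term for a single path.

**Lemma 1.** *If $a,b\ge2q$, then $B$ contains a cross.*

*Proof.* Put $m=(q,q)=u+v$. By $(\ast)$ we can choose the vertices

- of $Y$ with $1\le x\le q$ when $y\le q$, and with $q\le x\le 2q-1$ when $y\ge q$;
- of $X$ with $q\le y\le 2q-1$ when $x\le q$, and with $1\le y\le q$ when $x\ge q$.

Both paths pass through $m$. Relative to $m$, the path $Y$ runs from the lower left quadrant to the upper right one, and $X$ runs from the upper left quadrant to the lower right one. ∎

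**Lemma 2.** *Let $A$ and $B$ be lattice rectangles in adjacent levels, and let $T_B$ be a triangulation of $B$ adapted to a cross. Choose any full triangulation $T_A$ of $A$ and any full triangulations of the four lateral facets of $A*B$. Together with $T_B$, these extend to a unimodular triangulation of $A*B$.*

*The same holds if $A$ is a lattice segment parallel to $u$ and $T_B$ is adapted to a $y$-path, or if $A$ is a lattice segment parallel to $v$ and $T_B$ is adapted to an $x$-path.*

*Proof.* After a lattice shear and translation, both rectangles have lower left corner $0$. Write $A=I+J$, where $I$ is the lower side of $A$ and $J$ is its left side. Prolong $X$ and $Y$ to the boundary of $B$ along one side of each ear. Then $y$ still changes by 1 along every edge of $Y$, and $x$ by 1 along every edge of $X$.

**Step 1: tile the Minkowski sum $A+B$.** Cut the triangulated rectangle $B$ along $Y$, and slide the right part to the right by the length of $I$. Since $Y$ is monotone in $y$, the gap is filled by the parallelograms $I+e$, for $e$ an edge of $Y$. This tiles $I+B$.

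The part of $X$ before $m$ has stayed in place, and the part after $m$ has moved. Together with the new edge $I+m$, they form an $x$-monotone edge path across $I+B$. Cut along this path, and slide the upper part up by the length of $J$. The gap is filled by translates of the parallelograms $J+e$, for $e$ an edge of $X$, and by the rectangle $J+I+m=A+m$. This tiles $A+B$.

Subdivide $A+m$ by $T_A$, and subdivide the parallelograms by splitting $I$ and $J$ at their lattice points.

Closing the two gaps again sends each point $p\in A+B$ to a well-defined *origin* $\beta\in B$, with *displacement* $\alpha=p-\beta\in A$. Each tile is a sum $F+G$, where $F\in T_A$ is its set of displacements and $G\in T_B$ is its set of origins. There are four types.

| $F$ | $G$ |
|---|---|
| a corner of $A$ | a triangle of $T_B$ |
| a triangle of $T_A$ | the point $m$ |
| a boundary edge of $T_A$ parallel to $u$ | an edge of $Y$ |
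| a boundary edge of $T_A$ parallel to $v$ | an edge of $X$ |

**Step 2: replace each tile $F+G$ by the tetrahedron $F*G$.** These tetrahedra are unimodular by (U1) and (U2). That they triangulate $A*B$ is an instance of the Cayley trick [2], which we check directly.

For $0<s<1$, the section of $A*B$ at fraction $s$ of the way from $A$ to $B$ is $(1-s)A+sB$. The section of $F*G$ is $(1-s)F+sG$. Step 1 applies equally to the rescaled rectangles $(1-s)A$ and $sB$, and yields the same pairs $(F,G)$. Hence the tetrahedra cover $A*B$.

Moreover, all tetrahedra containing a given point of the section write it as $(1-s)\alpha+s\beta$ with the same $\alpha$ and $\beta$. So the point is in the relative interior of only one of their faces, namely the join of the smallest faces of $T_A$ and $T_B$ containing $\alpha$ and $\beta$. The faces lying in the two levels belong to $T_A$ or $T_B$. We therefore have a triangulation of $A*B$ extending $T_A$ and $T_B$.

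**Step 3: correct the lateral facets.** Let $\Phi$ be the lateral facet through the lower sides of $A$ and $B$, and let $p$ be the apex of the lower ear. It is the only lattice point of that ear off the lower side.

By the table, if $F*G$ has a triangle in $\Phi$, then $G$ is a triangle in the lower ear or the first edge of $Y$. In both cases the fourth vertex is $p$. So these tetrahedra triangulate the pyramid with base $\Phi$ and apex $p$. As they are unimodular, $p$ is at lattice distance 1 from $\Phi$.

Replace them by the cones from $p$ over the prescribed triangles of $\Phi$, which are unimodular by (U1). The old and new triangulations of $\Phi$ are both full, so they agree on $\partial\Phi$. Thus nothing changes on the other facets of the pyramid, and we still have a triangulation. Do the same for the other three lateral facets. No tetrahedron is involved twice, because the apices of the ears lie in no lateral facet.

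Finally, if $A=I$ is a segment, omit the second slide. The left and right facets then need no correction, since each has only one full triangulation. The case $A=J$ is symmetric. ∎

**Proof of the Theorem for $k\ge4$.** Give $R_1$ a triangulation adapted to a $y$-path, and $R_{k-1}$ one adapted to an $x$-path. These paths exist by $(\ast)$. By Lemma 1, give each of $R_2,\dots,R_{k-2}$ a triangulation adapted to a cross.

Lemma 2 applies to the first layer with $B=R_1$, and to the last layer with $B=R_{k-1}$. Since $k\ge4$, every other layer has a base among $R_2,\dots,R_{k-2}$, so Lemma 2 applies to it as well. Prescribe the standard triangulation on all lateral facets. The layers then fit together into a unimodular triangulation of $k\Delta$ with standard boundary. ∎

## 4. Supplement: the case $k=3$

Here Lemma 1 does not apply to either base of the middle layer,
$$B=R_1=[0,2q]\times[0,q],\qquad A=R_2=[0,q]\times[0,2q].$$

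Let $w=(r,1)$ be the lattice point with $0\le r<q$. The vectors $u,w$ form a lattice basis, and $x$ takes the value 1 on the lattice, so $\gcd(r,q)=1$. The coordinate change $x\mapsto q(1-z)-x$ preserves our description of $\Delta$ and replaces $r$ by $q-r$. We may therefore assume $1\le r\le q/2$.

### Case $r\ge2$

Coprimality gives $q>2r$. We use a cross in $B$ with some steps that are too long, and repair the resulting tiles with an extra path in $A$.

**Triangulating $B$.** Put $n=\lceil q/r\rceil+1$, $m=nw$ and $L=[w,m]$. Then
$$q+r\le nr<q+2r<2q.$$
In particular $n<q$, so $L$ lies in the interior of $B$. View $L$ as a path with steps $w$.

By $(\ast)$, we can continue $L$ to a $y$-path $Y$ inside the strip $r\le x\le nr$. Also extend $L$ at both ends to an $x$-monotone path $X$, using interior lattice points with
$$x=1,\dots,r-1\qquad\text{and}\qquad x=nr+1,\dots,2q-1.$$
These points exist by $(\ast)$, because none of these values is a multiple of $q$.

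Then $X$, $Y$ and $m$ satisfy the definition of a cross, except that $x$ increases by $r$ along the edges of $L$. As before, $B$ has a triangulation $T_B$ adapted to them.

**Triangulating $A$.** Put $t(p)=\det(w,p)=(ry-x)/q$. Then $(x,t)$ are the coordinates of Section 2 for the pair $(w,v)$ in place of $(u,v)$. So they satisfy $(\ast)$ with $r$ in place of $q$. By Lemma 1, the $(x,t)$-rectangle $A'=[0,q]\times[0,2r]$ contains a cross. Its paths lie in the region
$$1\le x\le q-1,\qquad 1\le t\le 2r-1,$$
which is interior to $A$ because $y=(qt+x)/r$.

One of these paths is an $x$-path $X'$ of $A$. Prolong the other along sides of its ears to a path $E$ from $0$ to $2v$. Along each edge of $E$, the coordinate $t$ increases by 1.

The polygons $A$ and $A'$ have the same left side $J=[0,2v]$, so $X'$ has the same left ear in both, and $E$ does not cross it. Nor does $E$ cross the right ear of $X'$ in $A$, which lies in $x\ge q-1$. Hence $A$ has a triangulation $T_A$ that is adapted to $X'$ and contains $E$. Let $K$ be the polygon between $J$ and $E$. It is a union of triangles of $T_A$.

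**The layers.** Lemma 2 handles the first layer using $Y$, and the last layer using $X'$.

For the middle layer, carry out Step 1 of Lemma 2, which does not depend on the step lengths of $X$. The only tiles that give non-unimodular tetrahedra are those in $J+L$. Replace the tiles of
$$(J+L)\cup(K+m)\qquad\text{by those of}\qquad (K+w)\cup(E+L).$$
The new tiles are the triangles of $K$ translated by $w$, and the sums of an edge of $E$ and an edge of $L$.

To justify this, consider a line $t=\text{const}\in[0,2r]$. It meets $K$ in a segment $[j,e]$, where $j\in J$, $e\in E$, and $e-j$ is a nonnegative multiple of $w$. It meets the old and the new tiles, respectively, in
$$[j+w,\,j+m]\cup[j+m,\,e+m]\qquad\text{and}\qquad[j+w,\,e+w]\cup[e+w,\,e+m].$$
So both families tile the same region. Its boundary consists of $J+w$, $E+m$, $0+L$ and $2v+L$, and there both families assign the same origins and displacements. All of this remains true when $A$ and $B$ are rescaled. Thus Step 2 turns the new tiling into a triangulation of $A*B$.

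The new tetrahedra are unimodular by (U1) and (U2), since $t=\det(w,\cdot)$ changes by 1 along each edge of $E$. None of them has a triangle in a lateral facet, since $L$ is interior to $B$. So Step 3 applies unchanged and makes the lateral facets standard.

### Case $r=1$

Each of $R_1$ and $R_2$ consists of two $q\times q$ squares. The interior lattice points of each square lie on a diagonal and form a cross with $X=Y$. Give each square an adapted triangulation.

The levels and the planes $x,\ y,\ x+qz,\ y-qz\in q\mathbb Z$ define a subdivision $S$ of $3\Delta$. It is standard on the boundary, and its 2-faces not contained in a level are lattice translates of facets of $\pm\Delta$. Now cut

- the first layer by the plane $x+qz=2q$;
- the last layer by the plane $y=q(z-1)$;
- the middle layer by the planes $y=q(z-1)$ and $y=q$, and the piece between these two planes by $x=q$.

This gives eight pieces, each a union of cells of $S$. One is a pyramid of height 1 over the right square of $R_1$, which we triangulate by coning. Each of the other seven is the join of one of the four squares with a segment parallel to $u$ or $v$ in an adjacent level. Apply Lemma 2 to these, prescribing on their lateral facets the triangulations induced by $S$. The pieces fit together into a unimodular triangulation of $3\Delta$ with standard boundary.

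This completes the proof of the Theorem. ∎
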